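\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathbb A}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\kb}{\overline{k}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}

\title{A short proof of the $\A^1$-contractibility and rectifiability criteria for Koras--Russell type varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh proved that if a smooth hypersurface
$$
a(x_m)b(x_1,\ldots,x_{m-1})y+f(z,t)+x_m=0
$$
is $\A^1$-contractible, then for each root $\lambda$ of $a$ the plane curve $f+\lambda=0$ has a bijective normalization by an affine line over the algebraic closure. She deduced that, in two large subfamilies, the hypersurface is an affine space exactly when it is rectifiable. We give short proofs of these results in their original generality. The hypersurface retracts onto a threefold, and the Euler characteristic of this threefold determines the curves. This replaces the use of $G$-theory and higher Chow groups. In the applications, a count of the zeros and poles of one rational function replaces the Lin--Zaidenberg theorem, and a single homogenization replaces the quoted results on Makar-Limanov invariants.
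\end{abstract}

\section{Introduction}

We fix a field $k$ with algebraic closure $\kb$. The notation $R^{[n]}$ stands for a polynomial algebra in $n$ variables over a ring $R$. We write $Sm_k$ for the category of smooth separated $k$-schemes of finite type, and $h_V$ for the Nisnevich sheaf on $Sm_k$ defined by a $k$-scheme $V$. We call $V$ \emph{$\A^1$-contractible} if $h_V$ is isomorphic to the point in the homotopy category of Morel and Voevodsky \cite{MV}.

Affine spaces are $\A^1$-contractible. In characteristic zero, so are the Koras--Russell threefolds of the first kind \cite{DF} and their analogues in higher dimensions \cite{DG}, which are not affine spaces. Ghosh \cite{Gh} studied a family containing examples of both kinds, namely $X=\Spec A$, where
\begin{equation}\label{eqA}
A=\frac{k[x_1,\ldots,x_m,y,z,t]}{(H)},\qquad H=a(x_m)b(x_1,\ldots,x_{m-1})y+f(z,t)+x_m .
\end{equation}
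Here and below $m\geqslant1$, $a,b\neq0$ and $f\notin k$. For a root $\lambda\in\kb$ of $a$, put
$$
\Gamma_\lambda=\Spec k(\lambda)[z,t]/(f+\lambda),\qquad \Gb_\lambda=\Gamma_\lambda\times_{k(\lambda)}\kb .
$$

\medskip
\noindent{\bf Question 1.} What does $\A^1$-contractibility of $X$ imply about the curves $\Gamma_\lambda$?

\medskip
The answer is the main criterion of \cite{Gh}.

\begin{thm}[{\cite[Theorem 1.2]{Gh}}]\label{main}
Suppose that $X$ is smooth and $\A^1$-contractible, and let $\lambda$ be a root of $a$.
\begin{enumerate}[\rm(a)]
\item The curve $\Gamma_\lambda$ is geometrically integral and its singularities are unibranch. The normalization of $\Gb_\lambda$ is $\A^1_{\kb}$, and it induces an isomorphism $h_{\A^1_{\kb}}\cong h_{\Gb_\lambda}$ on $Sm_{\kb}$.
\item If $k$ is perfect, the normalization of $\Gamma_\lambda$ is $\A^1_{k(\lambda)}$, and it induces an isomorphism $h_{\A^1_{k(\lambda)}}\cong h_{\Gamma_\lambda}$ on $Sm_{k(\lambda)}$.
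\end{enumerate}
\end{thm}

The proof in \cite{Gh} inverts the prime factors of $b$ one at a time, comparing localization sequences in $G$-theory and higher Chow groups. It then recovers the genus, the places at infinity and the branches of the curve by separate arguments. Our proof rests on two observations over $\kb$. First, replacing $y$ by $by$ retracts $X$ onto the threefold $Y=\{a(x)y+f(z,t)+x=0\}$, so $b$ plays no role. Second,
$$
\chi(Y)-1=\sum_{\lambda}\bigl(\chi(\Gb_\lambda)-1\bigr).
$$
The left side is zero and no term on the right is positive. Hence every term vanishes, which gives all three properties of the curves at once.

Using factoriality and homology to constrain an affine modification is a familiar method over $\mathbb C$; see Kaliman--Zaidenberg \cite{KZ}, Kaliman \cite{Ka} and Kaliman--V\'en\'ereau--Zaidenberg \cite{KVZ}. The retraction reduces Theorem~\ref{main} to a very simple instance of that method, which works in every characteristic with \'etale cohomology.

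\medskip
\noindent{\bf Question 2.} If $X$ is an affine space, is it rectifiable, that is, is $H$ a coordinate?

\medskip
This is a case of the Abhyankar--Sathaye conjecture when $\operatorname{char}k=0$. A counterexample to the general conjecture has recently been announced \cite{OAI}. The answer is nevertheless affirmative for the following two families.

\begin{thm}[{\cite[Theorem 1.4]{Gh}}]\label{tworoots}
Suppose that $\operatorname{char}k=0$ and that $a$ has at least two distinct roots in $\kb$. These conditions are equivalent:
\begin{enumerate}[\rm(a)]
\item $X$ is smooth and $\A^1$-contractible;
\item $A=k^{[m+2]}$;
\item $k[z,t]=k[f]^{[1]}$;
\item $k[x_1,\ldots,x_m,y,z,t]=k[H]^{[m+2]}$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{Gh}}]\label{multiple}
Let $k$ be arbitrary, and suppose that $ab=\prod_{i=1}^m x_i^{r_i}a_i(x_i)$ with all $r_i>1$. Then conditions {\rm(b)}, {\rm(c)} and {\rm(d)} of Theorem~\ref{tworoots} are equivalent.
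\end{thm}

In \cite{Gh}, Theorem~\ref{tworoots} is derived from the Lin--Zaidenberg classification of contractible plane curves \cite{LZ}. We use only the fact that such a curve contains all critical points of its equation. This fact is known: it follows from \cite{LZ}, and also from the formulas for intersections with the polar curve in \cite[\S2]{As}. Lemma~\ref{polar} proves it directly, again by means of the polar curve.

Theorem~\ref{multiple} is derived in \cite{Gh} from \cite[Theorem 5.22]{GGP}, which extends work of Gupta \cite{Gu}. We prove the statement that is needed, over every field, in Proposition~\ref{linear}. We follow Gupta's strategy, which uses the homogenization technique of \cite{DHM,Cr} and ends with a theorem of Russell and Sathaye. One $\bZ^m$-grading handles all the variables $x_i$ together.

No result of \cite{Gh} or \cite{GGP} is used in our proofs. The sufficient conditions, the classification of contractible curves and the new examples in \cite{Gh} are not needed and are not treated here.

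\subsection*{Organization of the article}
Section~2 proves Theorem~\ref{main}. Section~3 recalls some classical facts on polynomial rings and then proves Theorems~\ref{tworoots} and~\ref{multiple}.

\section{The necessary condition for $\A^1$-contractibility}

\subsection{Preliminary results}

Fix a prime $\ell\neq\operatorname{char}k$. For a separated $\kb$-scheme $V$ of finite type, let
$$
\chi(V)=\sum_i(-1)^i\dim H^i_{c}(V,\bZ/\ell)
$$
be its \'etale Euler characteristic with compact supports. We use the following standard facts; see \cite{Mi} for \'etale cohomology.

\begin{enumerate}[\rm(F1)]
\item The function $\chi$ is additive for a closed subscheme and its complement, and $\chi(V\times\A^1)=\chi(V)$. It equals $1$ on a point and $2-2g$ on a smooth projective curve of genus $g$.

\item A smooth $\A^1$-contractible scheme stays $\A^1$-contractible after a field extension \cite[\S3.2]{MV}.

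\item A smooth $\A^1$-contractible $\kb$-scheme $V$ is connected, with $\Pic V=0$ and $\chi(V)=1$.
\end{enumerate}

For the Picard group in (F3), see \cite[Example 6.2]{AD}. For the rest, \'etale cohomology with coefficients in $\bZ/\ell$ is $\A^1$-invariant and satisfies Nisnevich descent, so it factors through the homotopy category. Thus $V$ has the cohomology of a point, and Poincar\'e duality gives $\chi(V)=1$.

We also use the triviality of forms of the line over a perfect field.

\begin{enumerate}[\rm(F4)]
\item If $K$ is perfect and $C$ is a $K$-curve with $C_{\overline K}\cong\A^1_{\overline K}$, then $C\cong\A^1_K$.
\end{enumerate}

Indeed, the smooth completion of $C$ has genus zero, and its unique geometric point at infinity is $K$-rational.

\subsection{Technical foundation: a retraction and an Euler characteristic}

\begin{prop}\label{key}
Let $k=\kb$, and let $X$ be smooth and $\A^1$-contractible. For every root $\lambda$ of $a$, the curve $\Gamma_\lambda$ is integral, and its normalization is a bijective morphism $\A^1\to\Gamma_\lambda$.
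\end{prop}

\begin{proof}
\emph{The retraction.} Let $Y=\Spec D$, where $D=k[x,y,z,t]/(a(x)y+f+x)$. Choose $c\in k^{m-1}$ with $b(c)\neq0$. The composite of the morphisms
\begin{align*}
Y\to X,&\qquad (x,y,z,t)\mapsto (c,\,x,\,y/b(c),\,z,\,t),\\
X\to Y,&\qquad (x_1,\ldots,x_m,y,z,t)\mapsto (x_m,\,b(x_1,\ldots,x_{m-1})y,\,z,\,t)
\end{align*}
is the identity of $Y$. Smoothness (by the infinitesimal lifting criterion) and $\A^1$-contractibility pass to retracts. By (F3), $D$ is therefore a UFD and $\chi(Y)=1$. Let $\Lambda$ be the set of roots of $a$. We have
\begin{equation}\label{strata}
D[1/a]=k[x,1/a][z,t],\qquad D/(x-\lambda)=\bigl(k[z,t]/(f+\lambda)\bigr)[y]\quad(\lambda\in\Lambda).
\end{equation}

\emph{The curves are integral.} By \eqref{strata}, the elements $x-\mu$ with $\mu\in\Lambda$ are nonzero nonunits of $D$. They are pairwise coprime. A prime factor $p$ of $x-\lambda$ is a unit of $D[1/a]$, so it is a scalar multiple of $\prod_{\mu\in\Lambda}(x-\mu)^{n_\mu}$ for some $n_\mu\in\bZ$. Comparing prime factorizations in $D$ gives $n_\mu=0$ for $\mu\neq\lambda$ and $n_\lambda=1$. Hence $x-\lambda$ is prime, and $\Gamma_\lambda$ is integral by \eqref{strata}.

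\emph{The count.} By \eqref{strata}, $Y$ is the disjoint union of $(\A^1\setminus\Lambda)\times\A^2$ and the surfaces $\Gamma_\lambda\times\A^1$. So (F1) gives
$$
1=\chi(Y)=1+\sum_{\lambda\in\Lambda}\bigl(\chi(\Gamma_\lambda)-1\bigr).
$$
Let $\nu:\widetilde\Gamma_\lambda\to\Gamma_\lambda$ be the normalization. If $\widetilde\Gamma_\lambda$ has genus $g$ and $s\geqslant1$ points at infinity, then (F1) also gives
$$
1-\chi(\Gamma_\lambda)=2g+(s-1)+\sum_{P\in\Gamma_\lambda(k)}\bigl(\#\nu^{-1}(P)-1\bigr).
$$
Every term on the right is nonnegative, and the sum over all $\lambda$ is zero. Therefore, for each $\lambda$, we have $g=0$ and $s=1$, and $\nu$ is bijective.
\end{proof}

\noindent{\bf Example.} Both parts of the argument are needed. The smooth threefold $x^2y+zt+x=0$ has Euler characteristic $1$, but its curve $zt=0$ is reducible. The smooth threefold $x^2y+z^2+t^3-t^2+x=0$ has an integral curve with a node when $\operatorname{char}k\neq2$, and its Euler characteristic is then $0$.

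\subsection{Proof of Theorem~\ref{main}}

By (F2) and Proposition~\ref{key}, $\Gb_\lambda$ is integral and has a bijective normalization by $\A^1_{\kb}$. Let $\widetilde\Gamma_\lambda$ be the normalization of $\Gamma_\lambda$. Its base change to $\kb$ is integral, and is finite and birational over $\Gb_\lambda$. So our bijection factors as
$$
\A^1_{\kb}\longrightarrow\widetilde\Gamma_\lambda\times_{k(\lambda)}\kb\longrightarrow\Gb_\lambda ,
$$
with the first map surjective. The second map is then bijective, so $\Gamma_\lambda$ is unibranch. If $k$ is perfect, the middle curve is smooth and the first map is an isomorphism. In that case $\widetilde\Gamma_\lambda\cong\A^1_{k(\lambda)}$ by (F4).

Both assertions about sheaves concern a normalization $\nu:\A^1_K\to C$, over a perfect field $K$, which is bijective on geometric points. We check, as in \cite[Example 2.1]{AD}, that every morphism $V\to C$ with $V$ smooth and connected lifts uniquely along $\nu$. If the morphism is dominant, this is the universal property of normalization. Otherwise it factors through a closed point $P$, and any lift factors through $\nu^{-1}(P)_{\rm red}$. The latter maps isomorphically to $P$, since $K$ is perfect and $\nu$ is geometrically bijective. So there is again exactly one lift. \qed

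\section{Application to the Embedding Problem}

In Theorems~\ref{tworoots} and~\ref{multiple}, the implications (c)$\Rightarrow$(d)$\Rightarrow$(b)$\Rightarrow$(a) are immediate: if $k[z,t]=k[f,g]$, then $x_1,\ldots,x_m,y,H,g$ is a coordinate system. It remains to prove (c).

\subsection{Preliminary results}

We use three classical theorems on $k[z,t]$. Let $h\in k[z,t]\setminus k$.

\begin{enumerate}[\rm(P1)]
\item (Abhyankar--Moh, Suzuki \cite{AM,Su}.) If $\operatorname{char}k=0$ and $k[z,t]/(h)=k^{[1]}$, then $k[z,t]=k[h]^{[1]}$.

\item (Abhyankar--Eakin--Heinzer \cite[Theorem 4.1]{AEH}.) A $k$-subalgebra of $k[z,t]$ which is a UFD of transcendence degree one is $k^{[1]}$.

\item (Russell--Sathaye \cite[Theorem 2.4.2]{RS}.) If $k(h)\otimes_{k[h]}k[z,t]=k(h)^{[1]}$, then $k[z,t]=k[h]^{[1]}$.
\end{enumerate}

An \emph{exponential map} on a $k$-domain $G$ is a $k$-algebra homomorphism $\psi=\psi_U:G\to G[U]$ with $\psi_0=\mathrm{id}$ and $\psi_V\psi_U=\psi_{U+V}$. Let $B=\{g:\psi(g)=g\}$ be its ring of invariants, and suppose that $\psi$ is nontrivial, that is, $B\neq G$. The following facts are elementary \cite[\S2]{Cr}.

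\begin{enumerate}[\rm(P4)]
\item The ring $B$ is factorially closed: every factor in $G$ of a nonzero element of $B$ lies in $B$. If $\psi(\sigma)$ has the least possible positive degree in $U$, then its leading coefficient $c$ lies in $B$, and $G[1/c]$ is the polynomial ring $B[1/c][\sigma]$.
\end{enumerate}

\subsection{Two roots in characteristic zero}

\begin{lem}\label{polar}
Let $k$ be algebraically closed of characteristic zero. Let $f\in k[z,t]$ be irreducible, and suppose that $\Gamma=\{f=0\}$ has a bijective normalization $\A^1\to\Gamma$. Then every critical point of $f$ lies on $\Gamma$.
\end{lem}

\begin{proof}
After a linear change of coordinates we may assume that $f$ is monic in $t$, of degree $n\geqslant1$. Write the normalization as $u\mapsto(z(u),t(u))$, so that $\deg z(u)=[k(u):k(z)]=n$. For $\alpha\in k$, let $n-\delta(\alpha)$ be the number of distinct roots of $f(\alpha,t)$. By bijectivity, this is also the number of distinct roots of $z(u)-\alpha$. Hence
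\begin{equation}\label{RH}
\sum_{\alpha\in k}\delta(\alpha)=\deg z'(u)=n-1 .
\end{equation}

Factor $f_t=n\prod_{i=1}^{n-1}(t-t_i)$, with $t_i$ integral over $k[z]$, and put $c_i=f(z,t_i)$. Since $f_t(z,t_i)=0$, we have $c_i'=dc_i/dz=f_z(z,t_i)$.

No $c_i$ is constant. Indeed, suppose $c_i=\gamma\in k$. The minimal polynomial $g\in k[z][t]$ of $t_i$ divides $f-\gamma$, and $0<\deg_tg<n$. Since $f$ is irreducible, $\gamma\neq0$. Thus $g(z(u),t(u))$ has no zero, and so is a constant $\beta$. Then $f$ divides $g-\beta$, which is impossible by degree.

It follows that the symmetric expression
$$
Q=\prod_{i=1}^{n-1}\frac{f_z(z,t_i)}{f(z,t_i)}=\prod_{i=1}^{n-1}\frac{c_i'}{c_i}
$$
is a nonzero element of $k(z)$. We bound its orders using Puiseux expansions. The logarithmic derivative of a Puiseux series in $1/z$ has order at least $1$, so
$$
\ord_\infty Q\geqslant n-1 .
$$
At $\alpha\in k$, the constant terms $\tau_i$ of the $t_i$ are the roots of $f_t(\alpha,t)$, with multiplicity. Exactly $\delta(\alpha)$ of them are roots of $f(\alpha,t)$. For these indices, the logarithmic derivative $c_i'/c_i$ has order at least $-1$. For the other indices, $f_z(z,t_i)/f(z,t_i)$ has order at least $0$, and has positive order if $f_z(\alpha,\tau_i)=0$. Thus
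$$
\ord_\alpha Q\geqslant-\delta(\alpha),
$$
and the inequality is strict if $f$ has a critical point $(\alpha,\tau)$ outside $\Gamma$. The orders of $Q$ sum to zero, and by \eqref{RH} so do our lower bounds. Hence no inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tworoots}]
Assume (a), and let $\lambda\neq\mu$ be roots of $a$. By Proposition~\ref{key} and Lemma~\ref{polar}, applied over $\kb$, all critical points of $f$ lie on $\Gb_\mu$. The curve $\Gb_\lambda$ is disjoint from $\Gb_\mu$, so it is smooth and equals its normalization $\A^1_{\kb}$. By (P1), $f$ is a coordinate of $\kb[z,t]$. Then $k[z,t]/(f)=k^{[1]}$ by (F4), and (P1) over $k$ gives (c).
\end{proof}

\subsection{Multiple roots in arbitrary characteristic}

\begin{prop}\label{linear}
In the setting of Theorem~\ref{multiple}, suppose that $A=k^{[m+2]}$ and that $f$ is irreducible. Then $f=b_0(h)+b_1(h)h'$ for some coordinate system $h,h'$ of $k[z,t]$ and some $b_0,b_1\in k^{[1]}$.
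\end{prop}

\begin{proof}
After enlarging the $r_i$ and rescaling $y$, we may assume that $a_i(0)=1$ for all $i$. After a substitution $z\mapsto z+t^N$, we may assume that $f$ has degree $n\geqslant1$ in $t$, with leading coefficient in $k^*$. Put $r=(r_1,\ldots,r_m)$ and $x^r=\prod x_i^{r_i}$. Order $\mathbb Q^m$ lexicographically. Give $x_i$ the $i$-th unit vector $e_i$ as its weight, give $y$ weight $-r$, and give $z,t$ weight $0$. Then $H$ is $x^ry+f$ plus terms of positive weight, and
$$
G=k[x_1,\ldots,x_m,y,z,t]/(x^ry+f)
$$
is a $\bZ^m$-graded domain.

The monomials of degree less than $n$ in $t$ form a basis of both $A$ and $G$. For $0\neq g\in A$, let $v(g)$ be the least weight in its expansion, and let $\hat g\in G$ be the part of that weight. Division by $H$ agrees with division by $x^ry+f$ up to terms of higher weight. Therefore $v$ is a valuation, with associated graded ring $G$.

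\smallskip
\emph{Step 1: $G$ has a nontrivial homogeneous exponential map fixing $y$.}
Since $v(y)<0$, some member $g$ of a coordinate system of $A$ has $v(g)<0$. Every monomial of negative weight involves $y$, so $y$ divides $\hat g$. Translation of another coordinate is a nontrivial exponential map $\varphi=\sum_j\varphi_jU^j$ on $A$ fixing $g$. Give $U$ the weight
$$
\max\left\{\frac{v(p)-v(\varphi_j(p))}{j}\ :\ p\in\{x_1,\ldots,x_m,y,z,t\},\ j\geqslant1,\ \varphi_j(p)\neq0\right\}.
$$
Then $\varphi$ does not lower the weight of any generator, and hence of any element. So it induces a graded homomorphism $\psi:G\to G[U]$ fixing $\hat g$. The identities defining an exponential map pass to the associated graded rings, and $\psi$ is nontrivial because the maximum is attained. The ring of invariants $B$ of $\psi$ is graded, and it contains $y$ by (P4).

\smallskip
\emph{Step 2: at most one $x_j$ is not invariant.}
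Let $S$ be the set of nonzero homogeneous elements of $B$, and put $F=S^{-1}B$. As $\psi$ is homogeneous, we may choose $\sigma$ in (P4) homogeneous. Then $S^{-1}G$ is the polynomial ring $F[\sigma]$.

Every homogeneous element of $G$ is an element of $k[z,t]$ times a monomial in $x_1,\ldots,x_m,y$. Put $R=B\cap k[z,t]$, and let $K$ be its field of fractions. By factorial closedness, $F$ is generated over $K$ by $y^{\pm1}$ and by the $x_i^{\pm1}$ with $x_i\in B$.

Suppose that $x_j\notin B$. Then the $j$-th entry of every weight occurring in $F$ is divisible by $r_j>1$. So the weight $e_j$ does not occur in $F$, and $x_j\in F[\sigma]$ has no constant term. Now $x_j$ is prime in $G$, because $f$ is irreducible. It divides no element of $S$, so it remains prime in $F[\sigma]$. Hence $x_j$ is an associate of $\sigma$. Different $x_j\notin B$ would generate different prime ideals of $F[\sigma]$, so there is at most one.

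\smallskip
\emph{Step 3: the elements of weight zero.}
If all $x_i$ lie in $B$, then $f=-x^ry\in R$ and $F=K[x_1^{\pm1},\ldots,x_m^{\pm1}]$. Dividing $\sigma$ by a monomial, we may assume $\sigma\in k[z,t]$. The weight zero part of $F[\sigma]$ is then $K[\sigma]$, and we put $w=\sigma$.

If $x_j\notin B$, then $F[\sigma]=K[y^{\pm1},x_i^{\pm1}\ (i\neq j)][x_j]$. Its weight zero part is $K[x^ry]=K[f]$, and we put $w=f$.

In both cases $w\in k[z,t]\subseteq K[w]$, and $w$ is transcendental over $K$. Thus $K\otimes_Rk[z,t]=K[w]$, and $R$ has transcendence degree one. Being factorially closed in $k[z,t]$, the ring $R$ is a UFD. Now (P2) gives $R=k[h]$, and (P3) gives $k[z,t]=k[h,h']$ for some $h'$. In the first case $f\in k[h]$. In the second case $k(h)[f]=k(h)[h']$, so $f$ has degree one in $h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multiple}]
Assume (b). By Theorem~\ref{main} with $\lambda=0$, the polynomial $f$ is irreducible over $\kb$, and $\Gb_0$ has a polynomial parametrization. By Proposition~\ref{linear}, we may assume that $f=b_0(z)+b_1(z)t$.

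If $b_1=0$, irreducibility over $\kb$ forces $\deg b_0=1$. Otherwise $b_0$ and $b_1$ are coprime, so $b_1(z)$ has no zero on $\Gb_0$. For a parametrization $(z(u),t(u))$ of $\Gb_0$, the polynomial $b_1(z(u))$ is therefore constant. But $z(u)$ is not constant, since $f$ involves $t$. Hence $b_1\in k^*$. In both cases $f$ is a coordinate, which is (c).
\end{proof}

\end{document}
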